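\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,amscd,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{construction}[proposition]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\HI}{\mathbf{HI}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Spc}{\mathcal{S}\mathrm{pc}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\SHS}{\mathcal{SH}^{S^1}\!}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Spec}{\operatorname{Spec}}
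\newcommand{\id}{\operatorname{id}}
\newcommand{\ul}{\underline}
\newcommand{\lra}[1]{\langle #1 \rangle}

\title{Pullbacks with support and conservation of number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a strictly homotopy invariant sheaf over a perfect field. Bachmann showed that pullbacks of degree $d$ classes supported in codimension $d$ are determined by the contraction $M_{-d}$, with its $GW$-action and transfers. We give a short proof of this theorem, by writing each coefficient of the pullback as the specialization of a sum of transfers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This note gives a new proof of the main result of \cite{Bac}, which is Theorem 3.1 there. Standard material is collected in \S\ref{sec:prelim}, and the proof occupies \S\ref{sec:formula}. In \S\ref{sec:app} we recall how the theorem is applied to $\P^1$-stabilization. That last section contains nothing new and is not used elsewhere.

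\subsection{Pullbacks and stabilization}
Let $k$ be a perfect field, $M$ a strictly homotopy invariant sheaf, and $f: Y \to X$ a morphism of smooth $k$-schemes. Suppose that a closed subset $Z \subset X$ and its preimage both have codimension $\ge d \ge 1$. The Rost--Schmid complex describes the source and target of
\[ f^*: H^d_Z(X,M) \to H^d_{f^{-1}(Z)}(Y,M) \]
as groups of cycles with coefficients in the contraction $M_{-d}$. It does not describe the map. Bachmann's theorem (Theorem \ref{thm:main} below) says that the map, too, is determined by $M_{-d}$, provided that one remembers the $GW$-action and the monogeneic transfers. This was the step missing from the program of Bachmann and Yakerson \cite{BY}, and it has the following consequence.

\begin{theorem}[{\cite[Theorem 1.1]{Bac}}] \label{thm:stab}
Let $k$ be perfect. Assume that $d \ge 3$, or that $d = 2$ and $k$ has characteristic zero. For every pointed motivic space $\mathcal X$, stabilization induces an isomorphism
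\[ \ul\pi_0 \Omega^d_{\P^1}\Sigma^d_{\P^1} \mathcal X \simeq \ul\pi_0 \Omega^\infty_{\P^1}\Sigma^\infty_{\P^1} \mathcal X. \]
\end{theorem}

\subsection{Conservation of number}
A classical way to find an intersection multiplicity is to move $Y$ in a family and count the points into which the intersection breaks up. We compute $f^*$ in the same way.

One may assume that $f$ is an immersion. After henselizing at a generic point of $Z \cap Y$, any choice of coordinates adapted to $Y$ turns $f$ into the inclusion of the closed fiber of $\A^d_S \to S$, with $S$ henselian local. Since $Z$ meets this fiber in one point, it is automatically finite over $S$. A class $a$ supported on $Z$ therefore has a transfer $\tr(a) \in M_{-d}(S)$. At the closed point of $S$, this is the coefficient of $f^*a$ that we want. At the generic point, it is a sum of iterated monogeneic transfers of coefficients of $a$. A section of $M_{-d}$ is determined by its generic value, so the theorem follows.

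\subsection{Relation to earlier work}
The proof in \cite{Bac} builds on an argument of Levine \cite[\S7]{Lev10}. It first reduces to the case where $Y$ is a divisor, enlarges the ground field, and constructs a retraction along which $Z$ is generically smooth. A finite projection is then produced using Riemann--Roch and a version of Gabber's presentation lemma. This creates extra intersection points, which must be made transverse, and the proof ends with an induction on $d$. Over a henselian base none of these steps is needed. We make no general choices, so finite fields and inseparable extensions require no separate treatment. (Both proofs rely on Morel's foundational results, which do use Gabber's lemma.)

From Bachmann and Levine we keep the idea of controlling a pullback through a transfer that commutes with base change. Our Lemma \ref{lemm:field} is a version in $d$ variables of \cite[Lemma 3.7]{Bac}; we prove it directly. The other ingredients also have a history. For the dynamic view of intersections see \cite[Chapter 11]{Ful}, and for its quadratic refinement see Pauli \cite{Pau} and Pauli--Wickelgren \cite[\S6.3]{PW}. The collapse map in Construction \ref{cons:tr} is the one underlying Voevodsky's framed correspondences. Lemma \ref{lemm:finite} is a henselian form of Weierstrass preparation. Nisnevich-local substitutes for Gabber's lemma were used for other purposes in \cite{SS,Dru}.

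\subsection{Notation and conventions}
The field $k$ is always perfect, and sheaves and cohomology refer to the Nisnevich topology. We write $[-,-]$ for homotopy classes of maps in the category $\Spc(k)_*$ of pointed motivic spaces.

An \emph{essentially smooth} scheme is a noetherian cofiltered limit of smooth $k$-schemes along affine étale maps. Localizations, henselizations and points of such schemes are again essentially smooth. We treat them as pro-objects of $\Sm_k$ \cite[8.13.5]{EGA}, so that sections and cohomology groups are computed as colimits. All fields below are essentially smooth, and we do not distinguish a field from its spectrum. \emph{Pro-étale} means a cofiltered limit of étale morphisms with affine transition maps.

By \emph{parameters} at $x \in X$ we mean an ordered regular system of parameters of $\mathcal O_{X,x}$. We denote the localization and the henselization at $x$ by $X_x$ and $X_x^h$.

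\section{Preliminaries} \label{sec:prelim}
Let $\HI(k)$ be the category of strictly homotopy invariant sheaves of abelian groups on $\Sm_k$. In this section $M \in \HI(k)$, $d \ge 1$, and $X$ and $S$ are essentially smooth.

\subsection{Strictly homotopy invariant sheaves}
\subsubsection{Supports}
For $Z \subset X$ closed put $\Th(X,Z) = X/(X \setminus Z)$, so that
\[ H^d_Z(X,M) = [\Th(X,Z), K(M,d)]. \]
For a point $x$ put $\Th(X,x) = \Th(X_x,x)$. An étale or pro-étale map $X' \to X$ which is an isomorphism over $Z$ induces an equivalence $\Th(X',Z) \simeq \Th(X,Z)$. We refer to this as \emph{excision}.

\subsubsection{Unramifiedness} \label{sss:unr}
If $S$ is connected with generic point $\eta$, then $M(S) \to M(\eta)$ is injective \cite[Lemma 6.4.4]{Mor05}.

\subsubsection{Contractions} \label{sss:contr}
Put $T^n = \Th(\A^n,0) = T^{\wedge n}$. We point $\P^1$ at $\infty$ and identify it with $T$ through $\P^1 \to \Th(\P^1,0)$. The contraction $M_{-d}$ again lies in $\HI(k)$ and is a $\ul{GW}$-module. Naturally in $S$ we have
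\begin{equation} \label{eq:thom}
M_{-d}(S) \simeq [S_+ \wedge T^d, K(M,d)].
\end{equation}
For a field $F$, a matrix $g \in GL_d(F)$ acts on $F_+ \wedge T^d$, and the induced automorphism of $M_{-d}(F)$ is multiplication by $\lra{\det g}$. See \cite[Lemmas 3.49 and 5.35]{Mor12}.

\subsection{Purity and local coordinates}
Parameters $t = (t_1,\dots,t_n)$ at $x \in X$ trivialize the normal space of $x$. Homotopy purity (\cite[\S3, Theorem 2.23]{MV}, \cite[Theorem 3.23]{Hoy}) thus gives an equivalence
\[ \theta_t: \Th(X,x) \simeq x_+ \wedge T^n \]
with the following properties.
\begin{enumerate}[(P1)]
\item It is natural in morphisms $(X',x') \to (X,x)$ along which $t$ pulls back to parameters at $x'$.
\item For the standard coordinates at $0 \in \A^n_F$ it is the identity.
\item Changing $t$ composes it with the linear automorphism of $x_+ \wedge T^n$ given by the change of basis in $\mathfrak m_x/\mathfrak m_x^2$.
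\end{enumerate}

We will use the following well-known description of henselizations.

\begin{lemma} \label{lemm:coord}
Let $t_1,\dots,t_n$ be parameters at $x \in X$ and put $F = k(x)$. There is a $k$-isomorphism $X^h_x \simeq (\A^n_F)^h_0$ which is the identity on residue fields and takes the $t_i$ to the coordinates.
\end{lemma}
\begin{proof}
Lift a separating transcendence basis of $F/k$ to $u_1,\dots,u_m \in \mathcal O_{X,x}$. The $du_i$ and $dt_j$ form a basis of $\Omega_{X/k}$ at $x$, so $t$ defines a pro-étale map $X_x^h \to \A^n_{k(u)}$. By Hensel's lemma, the subfield $k(u) \subset \mathcal O^h_{X,x}$ extends to a coefficient field $F$. The resulting map $X^h_x \to \A^n_F$ is pro-étale and takes $x$ isomorphically to the origin. As its source is henselian local, it is the henselization at the origin.
\end{proof}

By (P1) and (P2), $\theta_t$ is just excision along the maps $X \leftarrow X_x^h \to \A^n_F$. Taking the product of these maps with $\A^m$, we obtain:
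\begin{enumerate}[(P1)]
\setcounter{enumi}{3}
\item The purity equivalence at $(0,x) \in \A^m \times X$, for the coordinates of $\A^m$ followed by $t$, is $T^m \wedge \theta_t$.
\end{enumerate}

\subsection{Coefficients and transfers}
\subsubsection{Coefficients} \label{sss:coeff}
Let $Z \subset X$ be closed of codimension $\ge d$ and $a \in H^d_Z(X,M)$. Let $x \in Z$ have codimension $d$ in $X$, and let $t$ be parameters at $x$. Restricting $a$ to $X_x$ and using $\theta_t$ and \eqref{eq:thom}, we get the \emph{coefficient}
\[ a_{x,t} \in M_{-d}(x). \]
For $X \in \Sm_k$, taking coefficients identifies $H^d_Z(X,M)$ with the group of degree $d$ cocycles of the Rost--Schmid complex supported in $Z$. The cocycle condition involves only the $\ul{GW}$-module $M_{-d}$ \cite[Corollaries 5.43 and 5.44]{Mor12}. This identification is needed only to state the last sentence of Theorem \ref{thm:main}.

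\subsubsection{Monogeneic transfers} \label{sss:transfer}
Let $K(\zeta)/K$ be a finite field extension. The minimal polynomial $p$ of $\zeta$ cuts out a closed point $w \in \A^1_K$, and we have the collapse map
\[ c_\zeta: K_+ \wedge \P^1 \to \Th(\P^1_K,w) \xrightarrow{\theta_p} K(\zeta)_+ \wedge T. \]
Morel's transfer $\tau_\zeta: M_{-d}(K(\zeta)) \to M_{-d}(K)$ is pullback along $c_\zeta \wedge T^{d-1}$ \cite[p.~99]{Mor12}.

For $d \ge 2$ it does not matter in which of the $d$ factors we place $c_\zeta$. Indeed, moving it conjugates $\tau_\zeta$ by a transposition, which acts as $\lra{-1}$. This commutes with $\tau_\zeta$, because by \S\ref{sss:contr} it can also be realized by scaling a factor that $c_\zeta$ does not touch.

\section{A formula for the pullback} \label{sec:formula}
Fix $d \ge 1$, sheaves $M, N \in \HI(k)$, and a morphism of sheaves
\[ \varphi: M_{-d} \to N_{-d} \]
which, on finitely generated fields over $k$, is $GW$-linear and commutes with the transfers $\tau_\zeta$. The same then holds on all essentially smooth fields $K$: take the colimit over the finitely generated subfields of $K$ containing the coefficients of the minimal polynomial of $\zeta$.

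For $Z \subset X$ closed of codimension $\ge d$, $a \in H^d_Z(X,M)$ and $b \in H^d_Z(X,N)$, we write $a \sim b$ if $\varphi(a_{x,t}) = b_{x,t}$ for all $x$ and $t$.

\begin{theorem}[Bachmann] \label{thm:main}
Let $k$ be a perfect field and $f: Y \to X$ a morphism in $\Sm_k$. Let $Z \subset X$ be a closed subset such that $Z$ and $f^{-1}(Z)$ have codimension $\ge d$. If $a \in H^d_Z(X,M)$ and $b \in H^d_Z(X,N)$ satisfy $a \sim b$, then $f^*a \sim f^*b$.

In particular, if $\varphi$ is an isomorphism, then the isomorphisms $\varphi_*$ that it induces on Rost--Schmid cocycles make the following square commute:
\begin{equation} \label{eq:square}
\begin{CD}
H^d_Z(X,M) @>{f^*}>> H^d_{f^{-1}(Z)}(Y,M) \\
@V{\varphi_*}VV @VV{\varphi_*}V \\
H^d_Z(X,N) @>{f^*}>> H^d_{f^{-1}(Z)}(Y,N).
\end{CD}
\end{equation}
\end{theorem}

The second assertion is \cite[Theorem 3.1]{Bac}, in the precise form of \cite[Remark 3.2]{Bac}. It follows from the first, since $\varphi_* a$ is the unique class $b$ with $a \sim b$.

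\begin{remark} \label{rmk:smooth}
Let $g: X' \to X$ be a smooth or pro-étale map of essentially smooth schemes. Then $g$ is flat with regular fibers. Hence $g^{-1}(Z)$ has codimension $\ge d$, each of its points $x'$ of codimension $d$ lies over a point $x \in Z$ of codimension $d$, and parameters $t$ at $x$ are parameters at $x'$. By (P1) we have $(g^*a)_{x',t} = a_{x,t}|_{x'}$. By (P3) and the $GW$-linearity of $\varphi$, the relation $\sim$ can be tested with one choice of parameters at each point. Thus $a \sim b$ implies $g^*a \sim g^*b$. The converse holds if $g$ is an isomorphism over $Z$.
\end{remark}

\begin{construction} \label{cons:tr}
Let $S$ be essentially smooth, and let $Z \subset \A^d_S$ be closed and finite over $S$. Then $Z$ is closed in $(\P^1)^d_S$ and avoids the locus where some coordinate is $\infty$. So there is a collapse map
\[ S_+ \wedge (\P^1)^{\wedge d} \to \Th((\P^1)^d_S, Z) \simeq \Th(\A^d_S,Z). \]
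By \eqref{eq:thom} it induces a homomorphism
\[ \tr: H^d_Z(\A^d_S,M) \to M_{-d}(S). \]
The collapse map, and hence $\tr$, is compatible with enlarging $Z$ and with base change along any morphism $S' \to S$ of essentially smooth schemes.
\end{construction}

We first compute $\tr$ over a field $K$. Let $z \in \A^d_K$ be a closed point with coordinates $\zeta_1,\dots,\zeta_d \in k(z)$, and put $K_j = K(\zeta_1,\dots,\zeta_j)$. Let $\bar p_j \in K_{j-1}[t_j]$ be the minimal polynomial of $\zeta_j$, and lift it to $p_j \in K[t_1,\dots,t_j]$. Then $K[t_1,\dots,t_j]/(p_1,\dots,p_j) = K_j$. In particular $p(z) := (p_1,\dots,p_d)$ is a system of parameters at $z$. Put
\[ \tau_z = \tau_{\zeta_1} \circ \dots \circ \tau_{\zeta_d}: M_{-d}(z) \to M_{-d}(K). \]

\begin{lemma} \label{lemm:field}
For $a \in H^d_z(\A^d_K,M)$ we have $\tr(a) = \tau_z(a_{z,p(z)})$.
\end{lemma}
\begin{proof}
Let $z_j = \Spec K_j \in \A^j_K$ be the projection of $z$, and put $E_j = \Th((\P^1)^j_K,z_j)$. Collapsing one coordinate at a time factors the map of Construction \ref{cons:tr} as
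\[ E_0 \wedge (\P^1)^{\wedge d} \to E_1 \wedge (\P^1)^{\wedge (d-1)} \to \dots \to E_d. \]
The $j$-th arrow is $\gamma \wedge \id$, where $\gamma$ is the collapse map
\[ \gamma: \Th(B,z_{j-1}) \wedge \P^1 \to \Th(\P^1_B,z_j), \qquad B = \A^{j-1}_K. \]
The parameters $p_1,\dots,p_j$ identify $E_j$ with $(K_j)_+ \wedge T^j$. So on $[-,K(M,d)]$ the $j$-th arrow induces a map $M_{-d}(K_j) \to M_{-d}(K_{j-1})$, and we must show that this map is $\tau_{\zeta_j}$.

By excision and (P1) we may replace $B$ by its henselization at $z_{j-1}$. Lemma \ref{lemm:coord} identifies this with $(\A^{j-1}_{K_{j-1}})^h_0$, with coordinates $p_1,\dots,p_{j-1}$. Now $\bar p_j$ is a function on $\A^1_B$, and it is congruent to $p_j$ modulo $(p_1,\dots,p_{j-1})$. Replacing $p_j$ by $\bar p_j$ is thus a change of parameters at $z_j$ of determinant $1$. By (P3) and \S\ref{sss:contr}, this does not affect our map.

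Using excision and (P1) again, we may take $B = \A^{j-1}_{K_{j-1}}$ and $z_{j-1} = 0$. Then $\gamma$ is the smash product of $T^{j-1}$ with the collapse of $\P^1_{K_{j-1}}$ onto $z_j$. By (P4), purity identifies it with $T^{j-1} \wedge c_{\zeta_j}$. Hence the $j$-th arrow induces $\tau_{\zeta_j}$, by \S\ref{sss:transfer}.
\end{proof}

Here is the promised formula.

\begin{proposition} \label{prop:formula}
Let $S$ be essentially smooth and local, with closed point $s$ and generic point $\eta$. Let $i: \A^d_s \to \A^d_S$ be the inclusion and $t$ the standard coordinates. Suppose that $Z \subset \A^d_S$ is closed and finite over $S$, with $Z_s = \{0\}$ as a set. Then for $a \in H^d_Z(\A^d_S,M)$ we have
\[ \tr(a)|_s = (i^*a)_{0,t} \qquad\text{and}\qquad \tr(a)|_\eta = \sum_{z \in Z_\eta} \tau_z(a_{z,p(z)}). \]
\end{proposition}
\begin{proof}
Since $\tr$ commutes with base change, each restriction can be computed on the corresponding fiber. There the support is a finite set of closed points, so the class is a sum of classes supported at one point each. Apply Lemma \ref{lemm:field} to each summand. For the closed fiber, note that $\tau_0$ is the identity by (P2).
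\end{proof}

\begin{example}
For $M = \ul K^M_d$ we have $M_{-d} = \Z$, the class $a$ is an algebraic cycle, and $\tau_z$ is multiplication by the degree of $z$. The proposition then says that the multiplicity with which $a$ meets the closed fiber is the degree of $a$ over $S$.
\end{example}

It remains to see that every pullback is locally of this form. We use two facts from commutative algebra. First, henselization commutes with passing to closed subschemes \cite[18.6.8]{EGA}. Second, let $W$ be of finite type over a henselian local scheme $S$, and quasi-finite at a point $w$ of the closed fiber. Then $\Spec \mathcal O_{W,w}$ is finite over $S$, and hence henselian \cite[18.5.11]{EGA}.

\begin{lemma} \label{lemm:finite}
Let $S$ be a noetherian henselian local scheme with closed point $s$, and let $h: V \to \A^d_S$ be the henselization at the origin $o$ of $\A^d_s$. Let $Z \subset V$ be a closed subscheme with $Z_s = \{o\}$ as a set. Then $Z$ is finite over $S$, the map $h$ takes it isomorphically onto a closed subscheme $Z' \subset \A^d_S$, and $h^{-1}(Z') = Z$.
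\end{lemma}
\begin{proof}
The finitely many equations of $Z$ are defined on some étale neighborhood of $o$. There they cut out a finite type $S$-scheme $W$ with $Z = W^h_o$. By hypothesis $W \to S$ is quasi-finite at $o$. So $\Spec \mathcal O_{W,o}$ is finite over $S$ and already henselian, and therefore equals $Z$.

The ring $\mathcal O(Z_s)$ is an artinian quotient of $k(s)[t]^h_{(t)}$, hence a quotient of $k(s)[t]$. By Nakayama's lemma, $\mathcal O(S)[t] \to \mathcal O(Z)$ is surjective. Thus $h|_Z$ is a closed immersion, with image $Z'$ say. Finally, $h^{-1}(Z')$ is the henselization of $Z'$ at $o$. As $Z'$ is henselian local, $h^{-1}(Z') \to Z'$ is an isomorphism, and so $h^{-1}(Z') = Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $f$ as its graph $Y \to Y \times X$ followed by the projection to $X$. Remark \ref{rmk:smooth} takes care of the projection, so we may assume that $f$ is an immersion.

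Let $y \in Z \cap Y$ have codimension $d$ in $Y$, and put $F = k(y)$. Choose parameters $r_1,\dots,r_c,t_1,\dots,t_d$ of $X$ at $y$ such that the $r_j$ cut out $Y$. Then $t$ is a system of parameters of $Y$ at $y$, and we have to show that $\varphi((f^*a)_{y,t}) = (f^*b)_{y,t}$.

Let $S = (\A^c_F)^h_0$, with closed point $s$ and generic point $\eta$. Lemma \ref{lemm:coord} identifies $V := X^h_y$ with $(\A^{c+d}_F)^h_0$, which is also the henselization of $\A^d_S$ at the origin of $\A^d_s$. The closed fiber of $V \to S$ is $Y^h_y$. We obtain a commutative diagram with pro-étale horizontal maps
\[
\begin{CD}
Y @<<< Y^h_y @>>> \A^d_s \\
@V{f}VV @VVV @VV{i}V \\
X @<<< V @>{h}>> \A^d_S.
\end{CD}
\]
Since $Z \cap Y$ has codimension $\ge d$ in $Y$, the preimage of $Z$ in $V$ meets $Y^h_y$ only in $y$. By Lemma \ref{lemm:finite} this preimage is $h^{-1}(Z')$, where $Z' \subset \A^d_S$ is closed and finite over $S$, $Z'_s = \{0\}$, and $h$ is an isomorphism over $Z'$. By excision there are classes $a' \in H^d_{Z'}(\A^d_S,M)$ and $b' \in H^d_{Z'}(\A^d_S,N)$ with $h^*a' = a|_V$ and $h^*b' = b|_V$. Remark \ref{rmk:smooth} gives $a' \sim b'$.

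As $\varphi$ commutes with monogeneic transfers, the second formula of Proposition \ref{prop:formula} shows that $\varphi(\tr a')$ and $\tr b'$ agree at $\eta$. By unramifiedness of $N_{-d}$ (\S\ref{sss:unr}) they agree on $S$, and hence at $s$. On the other hand, the diagram, (P1) and the first formula of Proposition \ref{prop:formula} give
\[ (f^*a)_{y,t} = (i^*a')_{0,t} = \tr(a')|_s, \]
and likewise for $b$. Therefore
\[ \varphi((f^*a)_{y,t}) = \varphi(\tr a')|_s = \tr(b')|_s = (f^*b)_{y,t}. \qedhere \]
\end{proof}

\section{Applications} \label{sec:app}
The applications in \cite[\S4]{Bac} depend on \cite[\S3]{Bac} only through the statement just proved. For the reader's convenience we give Bachmann's deduction of Theorem \ref{thm:stab}, which we do not claim to simplify. Let $d$ be as in that theorem.

\subsection{Notation and quoted results}
Let $\sigma^\infty: \SHS(k) \rightleftarrows \SH(k): \omega^\infty$ be the $\Gm$-stabilization adjunction. Let $\mathcal C \subset \SHS(k)$ and $\mathcal D \subset \SH(k)$ be the localizing subcategories generated by the objects $X_+ \wedge \Gm^{\wedge d}$ for $X \in \Sm_k$. The same objects generate the connective parts of $t$-structures on $\mathcal C$ and $\mathcal D$. Write $f_d$ for the right adjoint of either inclusion. We use the following results, all of which predate \cite{Bac}.

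\begin{enumerate}[(a)]
\item The functor $\Omega^d_{\Gm}: \mathcal C \to \SHS(k)$ is conservative and $t$-exact. The functor $\omega^\infty$ commutes with $f_d$, and both $f_d: \SH(k) \to \mathcal D$ and $\omega^\infty: \mathcal D \to \mathcal C$ are $t$-exact. See \cite[\S6.1]{BY} and \cite[Theorem 9.0.3]{Lev08}.
\item The functor $\omega^\infty: \mathcal D^\heartsuit \to \mathcal C^\heartsuit$ is fully faithful \cite[Theorem 6.9]{BY}.
\item For $M \in \HI(k)$ there are $P \in \SH(k)^\heartsuit$ and an isomorphism $M_{-d} \simeq (\omega^\infty P)_{-d}$ preserving $GW$-actions and monogeneic transfers. Thus $M_{-d}$ has framed transfers, and these are natural in $M$. See \cite[Theorem 5.19 and Corollary 5.17]{BY}.
\item Let $k$ be infinite and $M, N \in \HI(k)$. If there is an isomorphism of $\ul{GW}$-modules $M_{-d} \simeq N_{-d}$ for which all the squares \eqref{eq:square} commute, then $f_dM \simeq f_dN$. See \cite[Remark 4.17]{BY}, which applies because of (c), and \cite[Theorem 7.1.1]{Lev08}.
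\item Let $k$ be finite. A morphism of strictly homotopy invariant sheaves with framed transfers is invertible if it becomes so over the $\Z_p$-extension of $k$ for two different primes $p$ \cite[Corollary B.2.5]{EHKSY}.
\end{enumerate}

\subsection{Stabilization in degree zero}
\begin{theorem}[Bachmann] \label{thm:hearts}
The functor $\omega^\infty: \mathcal D^\heartsuit \to \mathcal C^\heartsuit$ is an equivalence.
\end{theorem}
\begin{proof}
By (b) it suffices to show that every $H \in \mathcal C^\heartsuit$ lies in the essential image. Equivalently, the unit $u_H$ of the adjunction between the hearts is invertible. Put $M = \ul\pi_0 H$. The map $H \to f_dM$ is an equivalence by (a). If $k$ is infinite, choose $P$ as in (c). Theorem \ref{thm:main}, (d) and (a) give
\[ H \simeq f_d M \simeq f_d\,\omega^\infty P \simeq \omega^\infty f_d P, \]
with $f_dP \in \mathcal D^\heartsuit$.

Now let $k$ be finite. The unit commutes with essentially smooth base change, so $u_H$ becomes invertible over every infinite algebraic extension of $k$. By (c) and (e), $\Omega^d_{\Gm} u_H$ is invertible. By (a), so is $u_H$.
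\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
The spectrum $E = \Sigma^\infty_{S^1} \mathcal X \wedge \Gm^{\wedge d}$ lies in $\mathcal C_{\ge 0}$. By Theorem \ref{thm:hearts} and (a), the unit $E \to \omega^\infty\sigma^\infty E$ is invertible on zeroth homotopy objects in $\mathcal C$. Hence
\[ \ul\pi_0(E)_{-d} \simeq \ul\pi_0(\omega^\infty\sigma^\infty E)_{-d} = \ul\pi_0 \Omega^\infty_{\P^1}\Sigma^\infty_{\P^1} \mathcal X. \]
On the other hand,
\[ \ul\pi_0 \Omega^d_{\P^1}\Sigma^d_{\P^1} \mathcal X \simeq \ul\pi_d(\Sigma^d_{\P^1}\mathcal X)_{-d} \simeq \ul\pi_0(E)_{-d}. \]
The first isomorphism holds because taking $\Gm$-loops of a connected motivic space contracts its homotopy sheaves \cite[Theorem 6.13]{Mor12}. The second holds because, for $d \ge 2$, $S^1$-stabilization does not change $\ul\pi_d$ of a $(d-1)$-connected motivic space \cite[Theorem 6.61]{Mor12}.
\end{proof}

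\end{document}
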